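\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Av}{\mathbb{E}}
\begin{document}

\title{First-order condensation and tri-criticality of three-body interacting bosons:\\
exact results at weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trapped bosons with two-body attraction and three-body repulsion have been predicted,
within the Hartree-Fock-Bogoliubov-Popov approximation, to condense through a first-order
transition. Here, we derive their phase diagram rigorously from the many-body Hamiltonian
with soft forces, in two weak-coupling limits. For a droplet that spans a finite number of
healing lengths, we prove that its formation is first order at every trap strength. We
express the transition line, the condensate jump and the latent heat through the
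zero-temperature droplet energy. The droplet, the superfluid gas and the normal gas meet at
a critical end point, where the jump stays finite. For large droplets the jump decays as the
power $-1/4$ of the reduced atom number. In the thermodynamic limit at fixed interactions,
we prove instead that the density profile evolves continuously with temperature, at any
coupling. What remains at weak coupling is a density step at the surface of a liquid core.
The step closes at a tri-critical point, which we locate for an arbitrary interaction range.
\end{abstract}
\maketitle

Bose-Einstein condensation (BEC) in a dilute gas is normally continuous. An exception is
expected when a weak two-body attraction is held in check by a three-body repulsion, because
the condensate is then a self-bound droplet \cite{Bulgac,Zwerger}. Hu, Yu, Wang and Liu
\cite{Hu} solved the Hartree-Fock-Bogoliubov-Popov (HFB-Popov) equations numerically for such
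bosons in a harmonic trap. They found a first-order transition to a droplet in weak traps, a
continuous transition followed by a crossover in strong traps, and a tri-critical point in
between. However, the Popov approximation produces a jump even in a uniform repulsive gas
\cite{Shi}. It is therefore important to know which of these features belong to the
Hamiltonian itself.

In this Letter, we answer this question at weak coupling by means of matching bounds on the
exact free energy. We find that the jump of the condensate fraction and the tri-critical
point are both real, but that they belong to different limits. The jump occurs for finite
droplets. There it persists at all trap strengths, and the three phases meet at a critical
end point. The tri-critical point occurs for a macroscopic liquid, whose atom number does not
jump.

For the uniform system, Son, Stephanov and Yee \cite{Son} located a tri-critical point by a
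diagrammatic expansion, and simulations of related models show discontinuous condensation
\cite{Kora,Spada}. To our knowledge, the rigorous results for the present three-dimensional
model are limited to the stability bounds of Triay and Visconti \cite{Triay}. The
finite-temperature theorems for dilute gases \cite{Seiringer,DSY} assume repulsive forces. The
mechanism behind our first theorem has classical counterparts: the abrupt birth of a droplet
in a vapor \cite{BCK}, and of a soliton in a thermal nonlinear Schr\"odinger field
\cite{CK,FOOT}.

\textit{Model Hamiltonian}. --- We consider $N$ bosons of mass $M$, with
\begin{equation}
\hat H=\int d\mathbf r\Big[\hat\psi^\dagger h\hat\psi+\frac g2:\!\hat n_R^2\!:
+\frac G6:\!\hat n_R^3\!:\Big],\qquad
h=-\frac{\hbar^2\nabla^2}{2M}+\frac{M\omega^2r^2}{2}.
\label{H}
\end{equation}
Colons denote normal ordering, $g=4\pi\hbar^2a/M<0$ and $G=\hbar^2D/M>0$. As in
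Ref.~\cite{LMP}, both forces are built from a smeared density,
$\hat n_R=\chi_R*\hat\psi^\dagger\hat\psi$, where $\chi_R=R^{-3}\chi(\mathbf r/R)$. The
function $\chi\ge0$ is smooth, radial, supported in the unit ball and of integral one.
Formally, $R=0$ is the contact model of Ref.~\cite{Hu}. The forces are soft in both limits
below, so that the scattering length $a$ and the hypervolume $D$ \cite{Tan} take their Born
values.

The liquid has density $n_0=6\pi|a|/D$ and healing length $\xi=\sqrt{D/(6\pi^2a^2)}$. We set
$\hbar=M=k_B=\xi=1$ and define
\begin{equation}
\kappa=n_0\xi^3=\frac{\sqrt{D/6}}{\pi^2a^2},\qquad \nu=\frac N\kappa,\qquad
\Omega=N^{1/3}\omega .
\end{equation}
Then $g=-4/\kappa$ and $G=6/\kappa^2$, so weak coupling means $\kappa\gg1$. The re-scaled
equations of Ref.~\cite{Hu} contain the thermal density without a factor $1/\kappa$, which
amounts to taking $\kappa=1$.

\textit{Droplet and vapor}. --- Two functions enter the result. The first is the
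Gross-Pitaevskii energy of a free droplet of $\kappa s$ atoms, divided by $\kappa$:
\begin{equation}
E(s)=\inf_{\int\Phi^2=s}\mathcal E[\Phi],\qquad
\mathcal E[\Phi]=\int d\mathbf r\Big[\frac12|\nabla\Phi|^2-2\Phi^4+\Phi^6\Big].
\end{equation}
There is a threshold $0<s_c<\infty$ such that $E=0$ for $s\le s_c$ and $E<0$ for $s>s_c$
\cite{KOPV,LRN}. We assume $\nu>s_c$ and write $x_c=s_c/\nu$. The second is the free energy
of an ideal trapped gas of $yN$ atoms, divided by $N$:
\begin{equation}
f_0(y)=\sup_{\mu\le0}\Big[\mu y-\frac{T^4}{\Omega^3}\Li_4(e^{\mu/T})\Big].
\end{equation}
Let $T_0=\Omega/\zeta(3)^{1/3}$ be the ideal-gas transition temperature and $t=T/T_0$. The
fugacity $z(y)$ of this gas solves $t^3\Li_3(z)=\zeta(3)\min(y,t^3)$. We put
\begin{equation}
J_t(x)=\frac{f_0(1-x)-f_0(1)}T=-\int_{1-x}^1\ln z(y)\,dy,\qquad
\Theta(t)=\sup_{x_c<x\le1}\frac{|E(\nu x)|}{\nu J_t(x)} .
\label{Theta}
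\end{equation}

The condensate of a self-bound system should be defined relative to its center \cite{PP}. To
locate the center, we record the positions of $k$ atoms, where $k\le\sqrt N$ tends to infinity
as slowly as we like. We then define $N_c$ as the largest eigenvalue of the one-body density
matrix of the remaining atoms, averaged over the record. In the gas phases our results hold
also for $k=0$.

\textit{First-order BEC transition}. --- Our first result concerns the canonical Gibbs state
of Eq.~(\ref{H}), with free energy $F$. It is proved in Appendices~\ref{A}--\ref{C}.

\medskip\noindent\textbf{Theorem 1.} \textit{Fix $\nu>s_c$, $\Omega>0$ and $T>0$. Let
$\kappa\to\infty$ with $R=\kappa^{-\alpha}$, where $0<\alpha<1/3$. Then
\begin{equation}
\frac FN\to f=\min_{0\le x\le1}\Big[\frac{E(\nu x)}\nu+f_0(1-x)\Big].
\label{f}
\end{equation}
The equation $T_d=\Theta(T_d/T_0)$ has exactly one solution, and the following hold.}

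\textit{(i) For $T<T_d$, every minimizer obeys $x>\max(x_c,1-t^3)$. The minimizer is unique
except at countably many temperatures. When it is unique, $N_c/N\to x$, and the condensate
wave-function approaches a minimizer of $E(\nu x)$.}

\textit{(ii) For $T>T_d$, one has $f=f_0(1)$ and $\limsup N_c/N\le(1-t^3)_+$. If
$\alpha<1/9$, then $N_c/N\to(1-t^3)_+$.}

\textit{(iii) As $T\uparrow T_d$, the minimizer tends to the largest maximizer $x_d$ in
Eq.~(\ref{Theta}) at $t_d=T_d/T_0$. One has $x_d>x_c>(1-t_d^3)_+$, so the condensate fraction
jumps. The latent heat per atom is}
\begin{equation}
Q=\frac{|E(\nu x_d)|}\nu+\frac{3T_d^4}{\Omega^3}
\big[\Li_4(z(1))-\Li_4(z(1-x_d))\big]>0 .
\label{Q}
\end{equation}

The origin of the jump is simple. A droplet with a fraction of the atoms smaller than $x_c$
does not bind, so a droplet can only appear with a finite size.

\textit{Phase diagram}. --- The first-order line is given in parametric form by
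\begin{equation}
T_d=\Theta(t),\qquad \Omega=\zeta(3)^{1/3}\,\Theta(t)/t,\qquad (1-x_c)^{1/3}<t<\infty ,
\end{equation}
where $\Theta$ decreases strictly from $\infty$ to $0$. It therefore meets the line $T=T_0$
exactly once, at
\begin{equation}
T_E=\Theta(1),\qquad \Omega_E=\zeta(3)^{1/3}\,\Theta(1).
\end{equation}
For $\Omega<\Omega_E$, the normal gas turns directly into a droplet, so BEC itself is first
order. For $\Omega>\Omega_E$, the gas first condenses continuously at $T_0$. It then
undergoes a first-order transition to a droplet at $T_d<T_0$, rather than a crossover. In both
cases $x>1-t^3$, so the vapor around the droplet is normal. The jump at $\Omega_E$ exceeds
$x_c$. The meeting point of the three phases is thus a \emph{critical end point}.

The transition depends on $\nu$, and not only on $\Omega$. For large $s$,
\begin{equation}
E(s)=-s+\sigma s^{2/3}+o(s^{2/3}),\qquad \sigma=(36\pi)^{1/3}/\sqrt8 .
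\label{drop}
\end{equation}
If we let $\nu\to\infty$ in Theorem 1 at fixed $\Omega$, then $T_d$ tends to the root
$T_\infty$ of $\Omega^3=T^3\Li_3(e^{-1/T})$, and
\begin{equation}
x_d\simeq\left[\frac{2\sigma\Li_2(e^{-1/T_\infty})}
{3T_\infty\Li_3(e^{-1/T_\infty})}\right]^{3/4}\nu^{-1/4}.
\label{quarter}
\end{equation}
The exponent is that of classical droplet formation \cite{BCK}. At low temperature the
equation for $T_\infty$ reduces to $\Omega=Te^{-1/(3T)}$, the analytic line of
Ref.~\cite{Hu}. That line is therefore the saturation line of the vapor, on which the jump has
disappeared. As an estimate, keeping only the two terms of Eq.~(\ref{drop}) gives
$T_d\approx0.67$ at $\nu=1000$ and $\Omega=0.5$, close to the HFB-Popov value $0.661$.

\textit{Tri-critical point}. --- We now take the opposite order of limits and let $N\to\infty$
at fixed $\kappa$. Here it is convenient to use $n_0^{-1/3}$ as the unit of length, so that
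\begin{equation}
\hat H=\int d\mathbf r\,\big[\hat\psi^\dagger h\hat\psi+\epsilon U(\mathbf r)\big],\qquad
U=\;:\!\hat n_R^3\!:-\,2:\!\hat n_R^2\!:,\qquad \epsilon=\kappa^{-2/3}.
\label{H2}
\end{equation}
We fix $R$ and $T$ in these units and use the grand-canonical ensemble. Let $p(\mu,T)$ be the
pressure of the uniform system and $n=\partial_\mu p$ its density. Let $p_0$ and
$n_B=\zeta(3/2)(T/2\pi)^{3/2}$ be the pressure and thermal density of the ideal gas at
$\mu=0$. In that gas, with a condensate of density $n_c$, the mean of $U$ is a cubic
polynomial,
\begin{gather}
\mathcal W(n_c)=\mathcal W(0)+u_0n_c-2\lambda n_c^2+n_c^3,\label{W}\\
\lambda(T)=1-\frac32n_B-3\int\frac{d\mathbf q}{(2\pi)^3}\,
\frac{|\hat\chi_R(\mathbf q)|^2}{e^{q^2/2T}-1},\label{lambda}
\end{gather}
where $\hat\chi_R(0)=1$. The last term of $\lambda$ is the exchange contribution. The
following is proved in Appendix~\ref{D}.

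\medskip\noindent\textbf{Theorem 2.} \textit{(i) Let $\epsilon>0$ be arbitrary. As
$\omega\to0$, the density of the trapped cloud, as a function of $\mathbf y=\omega\mathbf r$,
converges weakly to $n(\mu-y^2/2,T)$. This profile depends continuously on $T$ in the $L^1$
norm, whether $\mu$ or $\langle N\rangle\omega^3$ is held fixed.}

\textit{(ii) For every real $u$, as $\epsilon\to0$,
\begin{equation}
p(\epsilon u,T)=p_0+\epsilon\,\pi(u)+o(\epsilon),\qquad
\pi(u)=\max_{n_c\ge0}\big[u(n_B+n_c)-\mathcal W(n_c)\big].
\label{p}
\end{equation}
Where the maximizer $n_c(u)$ is unique, $n(\epsilon u,T)\to n_B+n_c(u)$.}
\medskip

Part (i) shows that no finite fraction of the atoms can move abruptly into a droplet in the
thermodynamic limit. This holds at any coupling, including $\kappa=1$. In part (ii), put
$u_c=u_0-\max(\lambda,0)^2$. Then $n_c=0$ for $u<u_c$, while
\begin{equation}
n_c(u)=\tfrac13\Big[2\lambda+\sqrt{4\lambda^2+3(u-u_0)}\Big]\qquad(u>u_c).
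\end{equation}
The function $\lambda(T)$ decreases from $1$ and has a single zero $T_{\rm tri}$. Below
$T_{\rm tri}$ the density jumps by $\lambda n_0$ at $u_c$, and above $T_{\rm tri}$ it is
continuous. In the trap, the step lies at the surface of a liquid core, which grows from zero
radius. The core holds an excess number of atoms proportional to
$\int_0^\infty n_c(u-w)\sqrt w\,dw$. Near $u_c$ this grows as $(u-u_c)^{3/2}$, $(u-u_c)^2$ or
$(u-u_c)^{5/2}$, for $T$ below, at or above $T_{\rm tri}$.

For $R\to0$, we find $\lambda=1-9n_B/2$. This confirms the diagrammatic result of
Ref.~\cite{Son} for contact forces, and Eq.~(\ref{lambda}) extends it to any range. In the
units of Theorem 1, the zero-range values are
\begin{equation}
T_{\rm tri}=2\pi\Big[\frac{2\kappa}{9\zeta(3/2)}\Big]^{2/3}\simeq1.22\,\kappa^{2/3},\qquad
\Omega_{\rm tri}=\zeta(3)^{1/3}T_{\rm tri}\simeq1.29\,\kappa^{2/3}.
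\end{equation}
This suggests identifying the point $(\Omega,T)\simeq(1.0,1.13)$ of Ref.~\cite{Hu}, obtained
at $\kappa=1$, with the tri-critical point of the bulk liquid. It moves to infinity as
$\kappa$ grows, which is why it is absent from Theorem 1.

\textit{Conclusions}. --- We have proved that trapped three-body interacting bosons undergo a
first-order BEC, and have determined their phase diagram in two weak-coupling limits. The jump
of the condensate fraction requires a finite droplet, and Eq.~(\ref{quarter}) predicts how it
fades with the atom number. Our proofs use soft forces, so they do not cover hard-core
potentials such as that of tritium. Theorem 2 concerns the pressure and the density, not
long-range order. Its density step is established only as $\epsilon\to0$, and a steep
continuous rise at fixed $\epsilon$ is not excluded.

\appendix

\section{The variational problem}\label{A}

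In Appendices~\ref{A}--\ref{C}, positive constants $C,c$ are independent of $\kappa$. We write
$P(\rho)=\rho^3-2\rho^2\ge-\rho$ and $\mathcal E=K+I$, where $K=\frac12\int|\nabla\Phi|^2$ and
$I=\int P(\Phi^2)$.

\subsection{The droplet energy}

The dilation $\Phi(\mathbf r/l)$ has mass $l^3s$ and energy $lK+l^3I$. Hence
$E(s)=\inf_{\int\Phi^2=1}(s^{1/3}K+sI)$ is concave, with $-s\le E\le0$. Dilating a function of
mass $s<s_c$ up to mass $s_c$ gives
\begin{equation}
\mathcal E[\Phi]\ge\big[1-(s/s_c)^{2/3}\big]K[\Phi].
\label{sub}
\end{equation}
If $\mathcal E[\Phi]<0$, the Gagliardo-Nirenberg inequality gives
$K<2\int\Phi^4\le Cs^{1/2}K^{3/2}$, so $K\ge c/s$. Therefore
\begin{equation}
E(l^3s)\le l^3E(s)-(l^3-l)\,c/s\qquad(l>1,\ s>s_c).
\end{equation}
This has two consequences. First, letting $s\downarrow s_c$ gives
\begin{equation}
E(s)\le-c\,(s-s_c)\qquad(s>s_c).
\label{kink}
\end{equation}
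Second, $E(s)/s$ decreases strictly for $s>s_c$, so $E$ is strictly subadditive there. By
concentration-compactness \cite{Lions}, every minimizing sequence then has a subsequence that
converges in $H^1$ after translations. A minimizer $\Phi>0$ is the ground state of
$\mathcal L=-\nabla^2/2-4\Phi^2+3\Phi^4$. Differentiating the dilation shows that its
eigenvalue is $\mu_d=(E-2K/3)/s<0$. This eigenvalue is therefore isolated.

For large $s$ one has $1+\mu_d\simeq\frac23\sigma s^{-1/3}$ \cite{LRN}. Here
$\sigma=(36\pi)^{1/3}\tau$, with surface tension
$\tau=\sqrt2\int_0^1\Phi(1-\Phi^2)\,d\Phi=1/\sqrt8$. Integration over $s$ gives
Eq.~(\ref{drop}).

\subsection{The transition line}

Write $f=f_0(1)+\min\varphi$, with $\varphi(x)=E(\nu x)/\nu+TJ_t(x)$. The function $J_t$
vanishes for $x\le1-t^3$ and grows quadratically just beyond. Where it is positive, it
increases strictly with $t$. Let $t_*=(1-x_c)^{1/3}$.

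By Eq.~(\ref{kink}), $\Theta=\infty$ for $t\le t_*$. For $t>t_*$, we have $J_t>0$ on
$[x_c,1]$, so the supremum in Eq.~(\ref{Theta}) is attained at some $x>x_c$. On this range
$\Theta$ is continuous and decreases strictly from $\infty$ to $0$. Thus $tT_0=\Theta(t)$ has
exactly one root $t_d$, and $t_d>t_*$. Moreover, $\min\varphi<0$ if and only if $T<T_d$.

For $T>T_d$, we have $\varphi>0$ on $[x_c,1]$. The minimizers then form the interval
$[0,(1-t^3)_+]$, which lies below $x_c$.

For $T<T_d$, a minimizer has $x>x_c$. By concavity and Eq.~(\ref{kink}), the slopes of $E$ are
negative there. Hence $J_t'(x)>0$, that is, $x>1-t^3$. The slope $TJ_t'(x)$ increases strictly
with $T$ where it is positive. So, for $T_1<T_2\le T_d$, no minimizer at $T_1$ is smaller than
a minimizer $x>x_c$ at $T_2$. It follows that the minimizer is unique except at countably many
$T$, and that it tends to $x_d$ as $T\uparrow T_d$.

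Since $F$ is concave in $T$, Eq.~(\ref{f}) may be differentiated wherever $f$ is
differentiable. The energy per atom then tends to
$E(\nu x)/\nu+3T^4\Li_4(z(1-x))/\Omega^3$, with $x=0$ in the gas. Its jump is Eq.~(\ref{Q}).

\subsection{Large droplets}

Let $\mu_g=T\ln z(1)$. At $T_d$, the point $x_d$ minimizes
\begin{equation}
\Big[1+\frac{E(\nu x)}{\nu x}\Big]+\Big[\frac{TJ_t(x)}x-|\mu_g|\Big],
\label{brackets}
\end{equation}
and the minimum equals $1-|\mu_g|$. Both brackets are nonnegative, so $T_d\le T_\infty$. For
any fixed $T<T_\infty$, a small fixed $x$ makes the sum less than $1-|\mu_g|$ once $\nu$ is
large. Hence $T_d\to T_\infty$, and both brackets tend to zero. This forces
$\nu x_d\to\infty$ and $x_d\to0$. Expression (\ref{brackets}) is then asymptotic to
$\sigma(\nu x)^{-1/3}+xT\Li_3(z)/[2\Li_2(z)]$, with $z=e^{-1/T_\infty}$. Minimizing it gives
Eq.~(\ref{quarter}).

\section{Free energy of the droplet and its vapor}\label{B}

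We write $\hat H=\sum_ih_i+W$ and $f_B(\varepsilon)=1/(e^{\varepsilon/T}-1)$. A one-body
density matrix $\gamma$ has density $n_\gamma$ and Bose entropy
$S_B(\gamma)=\Tr[(1+\gamma)\ln(1+\gamma)-\gamma\ln\gamma]$. For a one-body operator $A>0$,
\begin{equation}
\Tr A\gamma-TS_B(\gamma)\ge-\Pi(A),\qquad \Pi(A)=-T\Tr\ln(1-e^{-A/T}).
\label{gibbs}
\end{equation}
Since $\Tr e^{-\beta h}=[2\sinh(\beta\omega/2)]^{-3}$, we have, for $\mu\le0$,
\begin{equation}
\Pi(h-\mu)\le NT^4\Omega^{-3}\Li_4(e^{\mu/T}),
\label{Pi}
\end{equation}
with equality up to $o(N)$.

\subsection{Upper bound}

The minimum in Eq.~(\ref{f}) is attained at some $x\ge(1-t^3)_+$. By continuity it suffices to
treat $(1-t^3)_+<x<1$, for which $\mu=T\ln z(1-x)<0$. By rearrangement we can choose a smooth,
\emph{radial}, compactly supported $\Phi$ of mass $\nu x$ with $\mathcal E[\Phi]$ arbitrarily
close to $E(\nu x)$.

For the vapor, take the ideal grand-canonical gas at $\mu$, built on the oscillator states
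with nonzero angular momentum. These states are orthogonal to $\Phi$. Omitting the radial
states changes $\Pi$ and the mean atom number by $O(1/\omega)=o(N)$. The vapor density obeys
$n_v\le C$, and its atom number $N_v$ has variance $O(N)$. Restrict the vapor to
$|N_v-\langle N_v\rangle|\le N^{2/3}$, an event of probability $1-o(1)$. Put the other $N-N_v$
atoms in the orbital $\phi=\Phi/\|\Phi\|_2$.

The vapor contributes $Nf_0(1-x)+o(N)$ to the free energy. The droplet alone contributes
$\kappa\mathcal E[\Phi]+o(N)$, because $R\to0$ and $\omega\to0$. Terms with different numbers
of annihilators of $\phi$ do not interfere. Hence the two-body terms that involve the vapor
are negative. By Wick's theorem and the Cauchy-Schwarz inequality, the three-body terms that
involve the vapor are at most
\[
C\kappa^{-2}\int(\chi_R*n_v)\,\big[\chi_R*(N\phi^2+n_v)\big]^2=O(1).
\]
This proves $F\le Nf+o(N)$. In particular, $F<0$ for large $N$.

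\subsection{Reduction to a one-body functional}

We use a few atoms as classical probes of the others. The idea goes back to L\'evy-Leblond for
ground states \cite{LL}, and conditioning on a measurement is used in Ref.~\cite{BH}. We must
also control the entropy that the measurement removes.

For a configuration, let $n^{(j)}=\sum_i\chi_R(\mathbf r-\mathbf r_i)^j$ and $n_R=n^{(1)}$.
Then
\begin{equation}
:\!\hat n_R^2\!:\;=n_R^2-n^{(2)},\qquad
:\!\hat n_R^3\!:\;=n_R^3-3n_Rn^{(2)}+2n^{(3)},\qquad
n^{(2)}\le\|\chi_R\|_\infty n_R .
\label{order}
\end{equation}
Put $\rho=n_R/\kappa$ and $\theta=3\|\chi_R\|_\infty/\kappa$, which tends to zero. Using
$\rho^2\le P(\rho)+9\rho/4$, we obtain
\[
W\ge(1-\theta)\,\kappa\int P(\rho)-9\theta N/4\ge-2N .
\]
Now $F<0$ and $\Pi(h/2)\le CN$. So in the Gibbs state $\Gamma$, both
$\langle\sum_ih_i\rangle$ and $\langle W\rangle$ are $O(N)$. It follows that
$\langle W\rangle\ge\kappa\langle\int P(\rho)\rangle-CR^{-3}$.

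Measure the positions $Y$ of the first $m=\lceil(N/R^3)^{1/2}\rceil$ atoms. The other $N'=N-m$
atoms are left in a bosonic state $\Gamma_Y$, with one-body density matrix $\gamma_Y$. We write
$\Av$ for the average over outcomes and estimate three terms.

\emph{One-body energy.} Since $h\ge0$, we have
$\langle\sum_ih_i\rangle\ge\Av\Tr h\gamma_Y$.

\emph{Interaction.} Since $P'\ge-4/3$, removing the measured atoms from $\rho$ raises
$\kappa\int P(\rho)$ by at most $4m/3$. Call the result $\rho'$. For a kernel $q\ge0$, let
$\bar q_1$ and $\bar q_2$ be the means of $q(\cdot-\mathbf r_i)$ over two disjoint groups of
$j_1$ and $j_2$ atoms. Expanding the square and using permutation symmetry gives
\begin{equation}
\big\langle\|\bar q_1-\bar q_2\|_2^2\big\rangle
=\Big(\frac1{j_1}+\frac1{j_2}\Big)
\Big[\|q\|_2^2-\Big\langle\int q(\mathbf r-\mathbf r_1)\,q(\mathbf r-\mathbf r_2)\,
d\mathbf r\Big\rangle\Big]
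\le\Big(\frac1{j_1}+\frac1{j_2}\Big)\|q\|_2^2 .
\label{sample}
\end{equation}
With $q=\chi_R$, this says that a function of $Y$ predicts $\rho'$ with mean square error
$C/(mR^3)$. The conditional mean $\rho_Y=\chi_R*n_{\gamma_Y}/\kappa$ does at least as well.
Since $P(\rho)+2\rho^2$ is convex, Jensen's inequality gives
$\langle\int P(\rho')\rangle\ge\Av\int P(\rho_Y)-C/(mR^3)$.

\emph{Entropy.} Let $\Gamma_1$ and $\Gamma_2$ be the reduced states of the measured and the
remaining atoms. Subadditivity gives $S(\Gamma)\le S(\Gamma_1)+S(\Gamma_2)$. By monotonicity
of the relative entropy, $S(\Gamma_2)-\Av S(\Gamma_Y)$ is at most the mutual information of
the two groups, which is at most $2S(\Gamma_1)$. The entropy of one atom is at most
$\langle h_1\rangle+\ln\Tr e^{-h}\le C\ln N$, so $S(\Gamma_1)\le Cm\ln N$. Finally,
$S(\Gamma_Y)\le S_B(\gamma_Y)$.

Altogether,
\begin{gather}
F\ge\Av\,\mathcal F(\gamma_Y)-CN^{(1+3\alpha)/2}\ln N,\label{reduce}\\
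\mathcal F(\gamma)=\Tr h\gamma-TS_B(\gamma)+\kappa\int P(\chi_R*n_\gamma/\kappa).\nonumber
\end{gather}

\subsection{Separating the droplet from the vapor}

Let $\Tr\gamma=N'$. Since $f<0$, we may assume $\mathcal F(\gamma)\le0$, and then
$\Tr h\gamma\le CN$. Split $\gamma=\gamma_>+\gamma_<$ according to whether an eigenvalue
exceeds $\sqrt N$. Put $x_\gamma=\Tr\gamma_>/N$ and
$\rho_\gtrless=\chi_R*n_{\gamma_\gtrless}/\kappa$.

The rank of $\gamma_>$ is at most $\sqrt N$, so $S_B(\gamma_>)\le C\sqrt N\ln N$. The
Lieb-Thirring inequality \cite{LS},
$\int n_\gamma^{5/3}\le C\|\gamma\|^{2/3}\Tr(-\nabla^2\gamma)$, gives
\begin{equation}
\|\rho_>\|_{5/3}\le C,\qquad \|\rho_<\|_{5/3}\le CN^{-1/5}.
\label{LT}
\end{equation}
We have $P'(\rho)\ge-C\rho^{2/3}$ for all $\rho\ge0$. H\"older's inequality therefore gives
$\int P(\rho_>+\rho_<)\ge\int P(\rho_>)-CN^{-1/5}$.

Next, $\Tr h\gamma_>\ge\kappa K[\sqrt{\rho_>}]$. This follows from the Hoffmann-Ostenhof
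inequality $\Tr(-\nabla^2\gamma)\ge\int|\nabla\sqrt{n_\gamma}|^2$ and the convexity of its
right side in $n_\gamma$ \cite{LS}. Lastly, $f_0$ is nonincreasing, so Eqs.~(\ref{gibbs}) and
(\ref{Pi}) give $\Tr h\gamma_<-TS_B(\gamma_<)\ge Nf_0(1-x_\gamma)$. As
$\int\rho_>=\nu x_\gamma$, we arrive at
\begin{equation}
\mathcal F(\gamma)\ge\kappa\,\mathcal E[\sqrt{\rho_>}]+Nf_0(1-x_\gamma)-CN^{4/5}
\ge Nf-CN^{4/5}.
\label{split}
\end{equation}
Together with Eq.~(\ref{reduce}) and the upper bound, this proves Eq.~(\ref{f}).

\section{Condensate fraction}\label{C}

The matching bounds imply that $\mathcal F(\gamma_Y)/N\to f$ in probability. By
Eq.~(\ref{split}), $x_{\gamma_Y}$ then approaches the set of minimizers in Eq.~(\ref{f}).

Let $Z$ be the positions of the first $k\le m$ atoms, and $\gamma_Z$ the density matrix of the
others. Then
\begin{equation}
\gamma_Z/(N-k)=\Av[\gamma_Y|Z]/N',\qquad \|\gamma_Y\|\le\max(Nx_{\gamma_Y},\sqrt N).
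\label{coarse}
\end{equation}
By convexity of the norm, $\limsup N_c/N$ is at most the largest minimizer. This gives the
upper bounds in (i) and (ii), and settles the normal gas. It remains to prove the lower bounds.

\subsection{The droplet}

Let $T<T_d$, with unique minimizer $x$. Let $\mathcal M$ be the set of positive minimizers of
$E(\nu x)$. Consider any sequence with $\mathcal F(\gamma)/N\to f$. All the inequalities
leading to Eq.~(\ref{split}) are then saturated up to $o(N)$. Along a subsequence, and after
translations, we get $\sqrt{\rho_>}\to\Phi\in\mathcal M$ in $H^1$ and
$\Tr(-\nabla^2\gamma_>)/2\kappa\to K[\Phi]$.

The smearing can be removed, because
$\|\chi_R*n_{\gamma_>}-n_{\gamma_>}\|_1\le R\|\nabla n_{\gamma_>}\|_1\le CRN$. Hence
$\Tr[(\mathcal L-\mu_d)\gamma_>]/\kappa\to0$. The gap of $\mathcal L$ then gives
$\gamma_>/\kappa\to|\Phi\rangle\langle\Phi|$ in trace norm. Thus there are
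$\Phi_Y\in\mathcal M$ such that $\gamma_Y/\kappa-|\Phi_Y\rangle\langle\Phi_Y|\to0$ in operator
norm, in probability.

We now show that $k$ atoms suffice to find $\Phi_Y$. Apply Eq.~(\ref{sample}) to the first $k$
and the last $N'$ atoms, with $q$ a Gaussian of unit width. Average over the last $N'$ atoms
at fixed $Y$. The part $\gamma_<$ drops out by the Lieb-Thirring bound, and we find
\[
\Big\|\frac\nu k\sum_{i\le k}q(\cdot-\mathbf r_i)-q*\Phi_Y^2\Big\|_2\to0
\quad\text{in probability.}
\]
Choose $\Phi_Z\in\mathcal M$ that minimizes this distance up to $1/k$. It depends only on $Z$.
Convolution with $q$ is injective, and $\mathcal M$ is compact up to translations. Therefore
$\|\Phi_Z-\Phi_Y\|_2\to0$ in probability. By Eq.~(\ref{coarse}), the orbital $\Phi_Z$ has mean
occupation $Nx+o(N)$ in $\gamma_Z$. This completes (i).

\subsection{The superfluid gas}

Let $T_d<T<T_0$. We must now resolve the level spacing, so we need the free energy up to
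$o(N\omega)$. The error in Eq.~(\ref{reduce}) is this small when $\alpha<1/9$. Let $\phi_0$ be
the oscillator ground state and $\gamma_{00}$ its occupation. Put
\[
\eta=16\nu(\omega/\pi)^{3/2}=O(N^{-1/2}),\qquad \mu=3\omega/2-\eta,\qquad A_0=h-\mu,
\qquad F_*=\mu N'-\Pi(A_0).
\]
Note that $F_*=Nf+o(N)$.

\emph{Upper bound.} We use the ideal canonical state. Every Cartesian oscillator orbital has
density at most $(\omega/\pi)^{3/2}$ \cite{Indritz}. So each occupation-number state has
density $n\le C\sqrt N$. Its three-body density is at most
$6n(\mathbf r_1)n(\mathbf r_2)n(\mathbf r_3)$, which gives $\langle W\rangle\le C$.

Take the grand-canonical gas of the excited levels at chemical potential $3\omega/2$. Its mean
atom number is $Nt^3+o(N)$. By Markov's inequality, it holds at most $N$ atoms with
probability at least $1-t^3-o(1)$. The ideal canonical partition function is this probability,
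times the grand partition function, times $e^{-3N\omega/2T}$. Hence $F\le F_*+o(N\omega)$.

\emph{Lower bound.} We claim that, uniformly in $\gamma$ with trace $N'$,
\begin{equation}
\mathcal F(\gamma)\ge F_*+\frac\omega4\big[N(1-t^3)-\gamma_{00}\big]-o(N\omega).
\label{fine}
\end{equation}
Let $\rho=\rho_>+\rho_<$. If $\mathcal F(\gamma)/N\to f$, then
$\limsup x_\gamma\le1-t^3<x_c$. In that case Eqs.~(\ref{split}) and (\ref{sub}) give
$K[\sqrt{\rho_>}]\to0$. The Sobolev inequality and Eq.~(\ref{LT}) then give
$\|\rho\|_{3/2}\to0$. So, for any fixed $\delta>0$ and large $N$, either
$\|\rho\|_{3/2}\le\delta$ or $\mathcal F(\gamma)\ge N(f+c_\delta)$ with $c_\delta>0$. In the
second case Eq.~(\ref{fine}) is immediate.

In the first case, put $V=\chi_R*\min(2\rho,1)$. Then $\kappa\int P(\rho)\ge-\Tr V\gamma$,
with $0\le V\le1$, $\|V\|_1\le2\nu$ and $\|V\|_{3/2}\le2\delta$. Write a wave-function as
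$b\phi_0+\psi_\perp$. By the Sobolev inequality, its expectation of $V$ is at most
\[
4\nu(\omega/\pi)^{3/2}|b|^2+C\delta\langle\psi_\perp|h|\psi_\perp\rangle .
\]
On the excited levels $h\le5A_0/2$. Hence $4V\le A_0$ for small $\delta$, and
$A=A_0-2V\ge\eta/2$.

We now use the convexity of $\Pi$, the inequality
$f_B(\varepsilon)\le(1+T/\varepsilon)e^{-\varepsilon/T}$, and the Feynman-Kac bound
$e^{-A/T}(\mathbf r,\mathbf r)\le C$. They give
\[
\Pi(A)-\Pi(A_0)\le2\Tr Vf_B(A)\le C\|V\|_1/\eta\le C\sqrt N .
\]
Similarly, let $A_1=A_0-\frac\omega2(1-|\phi_0\rangle\langle\phi_0|)$. Convexity gives
$\Pi(A_1)-\Pi(A_0)\le\frac\omega2[Nt^3+o(N)]$. Finally,
\[
\mathcal F(\gamma)\ge\mu N'+\frac\omega4(N'-\gamma_{00})
+\frac12\big[\Tr A_1\gamma-TS_B(\gamma)\big]+\frac12\big[\Tr A\gamma-TS_B(\gamma)\big].
\]
Applying Eq.~(\ref{gibbs}) to both brackets proves Eq.~(\ref{fine}).

Insert Eq.~(\ref{fine}) into Eq.~(\ref{reduce}) and compare with the upper bound. The mean
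occupation of $\phi_0$ in $\Gamma$ is then at least $N(1-t^3)-o(N)$. This completes the proof
of Theorem 1.

\section{The macroscopic liquid}\label{D}

We now use the units of Eq.~(\ref{H2}). Constants may depend on $R$, $T$ and the chemical
potential parameter. By Eq.~(\ref{order}),
\begin{equation}
\tfrac12n_R^3-Cn_R\le U\le n_R^3 .
\label{stable}
\end{equation}

\subsection{Density profile in the trap}

Fix $\epsilon$, and let $p_L$ be the pressure in a Dirichlet cube of side $L$. Cubes separated
by $2R$ do not interact. The standard packing argument \cite{Ruelle} therefore gives
$p_L\to p$ and $L^3p_L\le(L+2R)^3p$. By Eq.~(\ref{stable}), $p$ is finite and decays
exponentially as $\mu\to-\infty$. It is positive, and $p/T$ is convex in $(1/T,\mu/T)$.

Replace the trap by $V(\omega\mathbf r)$, where $V(\mathbf y)=y^2/2+\eta v(\mathbf y)$ and $v$
is smooth with compact support. We claim that the grand partition function obeys
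\begin{equation}
\lim_{\omega\to0}\omega^3T\ln\Xi=\int p(\mu-V(\mathbf y),T)\,d\mathbf y .
\label{LDA}
\end{equation}
Packing separated cubes into the trap gives the lower bound.

For the upper bound, note that Eq.~(\ref{stable}) and $\Xi\ge1$ imply
$\int\langle n_R^3+(1+\omega^2r^2)n_R\rangle\le C\omega^{-3}$. Take a smooth partition
$\sum_j\vartheta_j^2=1$, subordinate to cubes of side $L+d$ on a grid of spacing $L$, with
$|\nabla\vartheta_j|\le C/d$ and $1\ll d\ll L$. The isometry
$\psi\mapsto(\vartheta_j\psi)_j$ maps the Gibbs state to a state of the Dirichlet cubes with
the same entropy \cite{Lewin}.

This map changes the kinetic energy by $O(d^{-2}\omega^{-3})$. It changes the interaction only
within $R$ of the overlaps, by at most $C(n_R^2+n_R^3)$ per unit volume. Averaged over the
position of the grid, this error is $O(dL^{-1}\omega^{-3})$. Replacing $V$ by its value $V_j$
at the center of each cube costs $O(L\omega^{-2})$. By subadditivity of the entropy, $T\ln\Xi$
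is at most $(L+d+2R)^3\sum_jp(\mu-V_j,T)$ plus these errors. Letting $\omega\to0$, then
$L\to\infty$, then $d\to\infty$ proves Eq.~(\ref{LDA}). The same argument shows that a torus
has the same limiting pressure $p$.

At each $T$, the derivative $n=\partial_\mu p$ exists except at countably many $\mu$. Thus the
right side of Eq.~(\ref{LDA}) is differentiable at $\eta=0$. Since $\ln\Xi$ is convex in
$\eta$, the derivatives converge, which gives the stated profile.

By convexity, $n$ is jointly continuous in $(\mu,T)$ wherever it exists. Dominated convergence
then shows that the profile is jointly continuous in $L^1$. Its integral is the limit of
$\langle N\rangle\omega^3$. The $\mu$-derivative of this integral is a positive multiple of
$\int_0^\infty n(\mu-w,T)\,w^{-1/2}dw>0$. So $\mu$ is continuous in $T$ at fixed
$\langle N\rangle\omega^3$. This proves (i).

\subsection{Trial state for the pressure}

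We work on a torus of volume $\mathcal V$ and take $\mathcal V\to\infty$ first. An ideal
thermal state is a Gaussian mixture of coherent states. Its atoms therefore form a Poisson
process whose intensity is the squared modulus of a complex Gaussian field \cite{Macchi}.

Let $\psi_0$ be the field with mode variances $f_B(q^2/2)$ for $\mathbf q\neq0$. The ideal gas
with a condensate corresponds to the field $\sqrt{n_c}+\psi_0$. Given a field $\psi$, the mean
of $:\!\hat n_R^j\!:$ is $(\chi_R*|\psi|^2)^j$. Hence
\[
\mathcal W(n_c)=\Av\,P\big(n_c+\sqrt{n_c}\,X_1+X_2\big),\qquad
X_1=2\operatorname{Re}\chi_R*\psi_0,\qquad X_2=\chi_R*|\psi_0|^2 .
\]
Odd powers of $X_1$ average to zero, so $\mathcal W$ is a cubic polynomial. Its quadratic
coefficient is $-2+3\Av X_2+3\Av X_1^2=-2\lambda$. Using this state in the Gibbs variational
principle gives $p\ge p_0+\epsilon\pi(u)$.

For $\mu<0$, the ideal gas as a trial state and Eq.~(\ref{stable}) show that $p$ tends to the
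ideal pressure as $\epsilon\to0$. Hence $\langle N\rangle\omega^3\to\zeta(3)T^3$ at fixed $u$,
which fixes $\Omega_{\rm tri}$.

\subsection{Upper bound on the pressure}

As in Ref.~\cite{Seiringer}, we treat the low modes classically and control the others by the
relative entropy. Since $U$ depends only on positions, classical concentration inequalities
suffice here.

Put $U_u=U-un_R$, which is bounded below. Let $\mathcal D_\eta$ be the relative entropy of the
Gibbs state with respect to the ideal gas at chemical potential $-\eta\epsilon<0$. With $p$
denoting for the moment the pressure of the torus, we have exactly
\begin{equation}
T\mathcal D_\eta=\Pi(-\nabla^2/2+\eta\epsilon)-p\mathcal V
-\epsilon\int\langle U_{u+\eta}\rangle .
\end{equation}
The first term is at most $p_0\mathcal V$ for large $\mathcal V$. Using the trial-state bound
and $\mathcal D_\eta\ge0$, we get
\begin{equation}
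\mathcal D_1\le C\epsilon\mathcal V,\qquad
p\le p_0-\frac\epsilon{\mathcal V}\int\langle U_{u+\eta}\rangle .
\label{two}
\end{equation}
Since $\pi$ is continuous, it suffices to show that the first inequality implies
\begin{equation}
\mathcal V^{-1}\int\langle U_{u'}\rangle\ge-\pi(u')-o(1)
\qquad\text{for each fixed }u'.
\label{goal}
\end{equation}

Let $\mathbb Q$ be the joint law of the positions and the Gaussian field $\psi$ in the ideal
gas at chemical potential $-\epsilon$. Define $\mathbb P$ by drawing the positions from the
interacting Gibbs state, and then drawing $\psi$ from its conditional law under $\mathbb Q$.
By monotonicity, the relative entropy of $\mathbb P$ with respect to $\mathbb Q$ is at most
$\mathcal D_1$. Thus, for any random variable $B$ and any $s>0$,
\begin{equation}
s\,\Av_{\mathbb P}B\le C\epsilon\mathcal V+\ln\Av_{\mathbb Q}e^{sB}.
\label{entropy}
\end{equation}
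Split $\psi=\phi+\psi'$ into the modes below and above $q_c=\epsilon^{1/3}$. We proceed in
three steps.

\emph{The low modes vary slowly.} There are $O(\epsilon\mathcal V)$ low modes, each of variance
at most $T/\epsilon$. Taking $B=\|\phi\|_2^2$ and $s=\epsilon/2T$ in Eq.~(\ref{entropy}) gives
$\Av_{\mathbb P}\|\phi\|_2^2\le C\mathcal V$. Hence
$\Av_{\mathbb P}\|\nabla\phi\|_2^2\le Cq_c^2\mathcal V$.

\emph{The high modes are thermal.} Fix a cutoff $\Lambda$, and let
$B_0=\int\min(U_{u'},\Lambda)\,d\mathbf r$. Define $B_1=\Av_{\mathbb Q}[B_0|\psi]$ and
$B_2=\Av_{\mathbb Q}[B_0|\phi]$. Given $\psi$, the atoms in different unit cells are
independent. Changing one cell changes $B_0$ by at most $C_\Lambda$. The bounded-differences
inequality \cite{BLM} gives
$\Av_{\mathbb Q}[e^{s(B_1-B_0)}|\psi]\le e^{C_\Lambda s^2\mathcal V}$.

Write $B_1=\int b_{\mathbf r}(\psi)\,d\mathbf r$, where $b_{\mathbf r}$ depends on $\psi$ in
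the ball of radius $R$ around $\mathbf r$. Two Poisson processes with intensities $|\psi_1|^2$
and $|\psi_2|^2$ differ in total variation by at most $\|\psi_1-\psi_2\|_2$, as the
corresponding coherent states do. Therefore
\begin{equation}
|b_{\mathbf r}(\psi_1)-b_{\mathbf r}(\psi_2)|
\le C_\Lambda\|\psi_1-\psi_2\|_{L^2(\text{ball})}.
\label{Lip}
\end{equation}
So $B_1$ is Lipschitz in $L^2$, with constant $C_\Lambda\sqrt{\mathcal V}$. The mode variances
of $\psi'$ are at most $2T/q_c^2$. Gaussian concentration \cite{BLM} then gives
$\Av_{\mathbb Q}[e^{s(B_2-B_1)}|\phi]\le e^{C_\Lambda s^2\mathcal V/q_c^2}$. We insert both
bounds into Eq.~(\ref{entropy}), with $B=B_2-B_0$ and $s=q_c\sqrt\epsilon$, and find
\[
\Av_{\mathbb P}B_0\ge\Av_{\mathbb P}B_2-C_\Lambda\epsilon^{1/6}\mathcal V .
\]

\emph{The local state is a condensate plus a thermal cloud.} In $B_2$, replace $\phi$ in each
ball by its mean over that ball. By Eq.~(\ref{Lip}), the Poincar\'e inequality and the first
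step, the average error is at most $C_\Lambda q_c\mathcal V$. Next replace $\psi'$ by $\psi_0$.
This adds an independent Gaussian field of local variance $O(q_c+\epsilon/q_c)$, so the error
is at most $C_\Lambda\sqrt{q_c}\,\mathcal V$. Let $w_\Lambda(n_c)$ be the mean of
$\min(U_{u'},\Lambda)$ in the ideal gas with condensate density $n_c$. We have shown that
\[
\mathcal V^{-1}\int\langle U_{u'}\rangle\ge\inf_{n_c\ge0}w_\Lambda(n_c)
-C_\Lambda\epsilon^{1/6}.
\]

Each $w_\Lambda$ is continuous and tends to $\Lambda$ as $n_c\to\infty$. As
$\Lambda\to\infty$, it increases to $\mathcal W(n_c)-u'(n_B+n_c)$. By Dini's theorem, the
infimum tends to $-\pi(u')$. Letting $\epsilon\to0$ and then $\Lambda\to\infty$ proves
Eq.~(\ref{goal}), and hence Eq.~(\ref{p}). Finally, $(p-p_0)/\epsilon$ is convex in $u$. Its
derivative $n$ therefore converges to $\pi'(u)=n_B+n_c(u)$ wherever the maximizer is unique.
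This completes the proof of Theorem 2.

\end{document}
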